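# Sink-Stable Sets of Digraphs and Cheapest Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the min-max theorem of Erdős, Frank and Kun [7] on the maximum weight of the union of $k$ sink-stable sets of a digraph. Both sides of their formula are shown to equal the least cost of transporting the weight function onto itself. The argument also gives total dual integrality, the case $k=1$, and the version for $F$-stable sets. The characterization of $k$-unions, on which the original proof rests, becomes a corollary.

## 1. Introduction

Largest stable sets are hard to find in general, but for comparability graphs they obey the min-max theorem of Dilworth, which Greene and Kleitman [10] extended to unions of $k$ stable sets. Bessy and Thomassé [3] and Sebő [15] proved corresponding results for strongly connected digraphs with a suitable cyclic order. Erdős, Frank and Kun [7] derived all of these, and a formula of Abeledo and Atkinson [1] for the Clar number, from their theory of the following notion.

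If no edge of a digraph leaves a set $Z$ of nodes, the edges entering $Z$ form a **dicut**. A **sink** is a node that no edge leaves. A set of nodes is **sink-stable** if all its elements can be turned into sinks by reorienting pairwise edge-disjoint dicuts. It is **$k$-sink-stable** if it can be partitioned into $k$ possibly empty sink-stable sets. Both properties pass to subsets.

The main result of [7], Theorem 3.3 below, is a min-max formula for the maximum weight of a $k$-sink-stable set. The proof in [7] first characterizes these sets by circuit inequalities and transfers the characterization to an auxiliary notion, $F$-stability. It then applies the coflow theorem of Cameron and Edmonds [4], with linear programming duality and the integrality of totally dual integral systems, and translates the result back. For $k=1$, Bérczi-Kovács and Frank [2] later obtained the formula from a more general theorem, proved by flow-tension duality.

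Our proof quotes no min-max theorem. Put $w(v)$ tokens on each node $v$ and permute the tokens as cheaply as possible. A token that travels pays $k$ for each edge it crosses backward, while a token that stays pays at most $1$. The routes of the tokens form an optimal family of circuits. The absence of a cheaper permutation yields an integer function on the nodes, and its residues modulo $k$ give the $k$ sink-stable sets. The proof occupies Sections 2 and 3. Section 4 treats $F$-stable sets, and Section 5 identifies the ideas taken from earlier work.

We close the introduction with notation. Digraphs are finite and loopless, and may have parallel edges. (Admitting loops as directed circuits would not affect Sections 2 and 3.) Throughout, $D=(V,A)$ is a digraph with no isolated nodes, $k\ge 1$ is an integer, and $w:V\to\mathbf Z_+$ is a weight function. We write $\widetilde w(S)=\sum_{v\in S}w(v)$ and $x^+=\max\{x,0\}$. A **family** may have repeated members. Results of [7] are numbered as in its arXiv version.

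A **walk** consists of **one or more** steps, each crossing an edge either **forward** or **backward**. The number of backward steps of a walk $W$ is $\beta(W)$. A **tour** is a closed walk with no repeated node other than its common beginning and end. Thus a tour either goes round a circuit of the underlying graph, or it is **degenerate** and crosses one edge there and back. A degenerate tour has two nodes and $\beta=1$. For a circuit $C$, let $\eta(C)$ be the smaller of the $\beta$-values of its two directions of traversal. A **di-circuit** is a directed circuit.

For a family $\mathcal K$ of tours, let $m_{\mathcal K}(v)$ be the number of members through $v$, and put
$$\operatorname{val}(\mathcal K):=k\sum_{K\in\mathcal K}\beta(K)+\sum_{v\in V}\bigl(w(v)-m_{\mathcal K}(v)\bigr)^+ .$$
Finally, let
$$d(u,v):=\min\{\beta(W): W \text{ a walk from } u \text{ to } v\},$$
which is $\infty$ if there is no such walk. Every node lies on a degenerate tour, so $d(v,v)\in\{0,1\}$.

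## 2. Potentials and sink-stable sets

We begin with the easy inequality.

**Lemma 2.1.** *A $k$-sink-stable set $S$ satisfies*
$$|S\cap V(K)|\le k\beta(K)\quad\text{for every tour }K. \tag{2.1}$$
*Any set $S$ satisfying (2.1) has $\widetilde w(S)\le\operatorname{val}(\mathcal K)$ for every family $\mathcal K$ of tours.*

**Proof.** A tour $K$ enters any set of nodes as often as it leaves it, so it crosses a dicut equally often forward and backward. Hence reorienting disjoint dicuts preserves $\beta(K)$. Since $K$ can leave a sink only by a backward step, it contains at most $\beta(K)$ nodes of a sink-stable set. This gives (2.1). The second statement follows by summing $w(v)\le m_{\mathcal K}(v)+(w(v)-m_{\mathcal K}(v))^+$ over $v\in S$, because $\sum_{v\in S}m_{\mathcal K}(v)=\sum_{K\in\mathcal K}|S\cap V(K)|$. $\bullet$

The next lemma produces a $k$-sink-stable set from a completely arbitrary integer function.

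**Lemma 2.2.** *Given any $p:V\to\mathbf Z$, let*
$$\pi(v):=\min_{t\in V}\{p(t)+k\,d(t,v)\}.$$
*Then $S:=\{v: p(v)<\pi(v)\}$ is $k$-sink-stable.*

**Proof.** The values of $\pi$ are finite, since $d(v,v)\le1$. Extending a walk by one step shows that $\pi(v)\le\pi(u)\le\pi(v)+k$ for every edge $uv$. So no edge leaves $\{v:\pi(v)\le i\}$, and the edges entering this set form a (possibly empty) dicut
$$B_i=\{uv\in A:\ \pi(v)\le i<\pi(u)\}.$$
Fix a residue $j$ modulo $k$. The dicuts $B_i$ with $i\equiv j$ are pairwise disjoint, since $\pi$ drops by at most $k$ along an edge. Reorient all of them, and consider a node $s\in S$ with $p(s)\equiv j$.

- An edge $sv$ has $d(s,v)=0$, so $\pi(v)\le p(s)<\pi(s)$. It lies in $B_{p(s)}$ and is reoriented.
- An edge $us$ has $d(s,u)\le 1$, so $p(s)<\pi(s)\le\pi(u)\le p(s)+k$. It can lie in $B_i$ only if $p(s)<i<p(s)+k$, and therefore it is not reoriented.

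Thus $s$ becomes a sink, and the residues of $p$ partition $S$ into $k$ sink-stable sets. $\bullet$

## 3. Optimal $k$-union of sink-stable sets

A **move** is an ordered pair $(u,v)$ of nodes, with **origin** $u$ and **destination** $v$. Its **cost** is
$$c(u,v):=k\,d(u,v)\quad(u\ne v),\qquad\qquad c(v,v):=d(v,v).$$
Note that $c\le kd$ and $c(v,v)\le 1$. A **plan** is a family of moves in which every node $v$ occurs exactly $w(v)$ times as an origin and exactly $w(v)$ times as a destination. Let $\tau$ be the least total cost of a plan. It is finite, since there is a plan using only moves $(v,v)$.

**Lemma 3.1.** *For a cheapest plan $M$, there is a function $p:V\to\mathbf Z$ such that*
$$p(u)+c(u,v)\le p(t)+c(t,v)\quad\text{for all }(u,v)\in M\text{ and }t\in V. \tag{3.1}$$

**Proof.** For each move $(u,v)\in M$ and each node $t\ne u$ with $c(t,v)<\infty$, draw an arrow from $t$ to $u$ of length $c(t,v)-c(u,v)$. The arrow stands for replacing the move $(u,v)$ by $(t,v)$.

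The arrows of a di-circuit have distinct heads, so they belong to distinct moves, and their heads and tails form the same set. Making all their replacements therefore gives another plan, whose cost is $\tau$ plus the length of the di-circuit. Hence no di-circuit of arrows has negative length.

Consequently, among the possibly empty directed sequences of arrows ending at $u$ there is a shortest one. Let $p(u)$ be its length. Appending an arrow from $t$ to $u$ to a shortest sequence ending at $t$ gives (3.1). The cases $t=u$ and $c(t,v)=\infty$ are trivial. $\bullet$

**THEOREM 3.2.** *For every $k\ge1$,*
$$\max\{\widetilde w(S): S\ \ k\text{-sink-stable}\}\;=\;\tau\;=\;\min\{\operatorname{val}(\mathcal K):\mathcal K\text{ a family of tours}\}.$$
*For $k=1$, the minimum is attained by a family with $m_{\mathcal K}\ge w$.*

**Proof.** By Lemma 2.1, it suffices to find a $k$-sink-stable set $S$ and a family $\mathcal K$ with $\operatorname{val}(\mathcal K)\le\tau\le\widetilde w(S)$. Let $M$ be a cheapest plan.

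*The set.* Take $p$ from Lemma 3.1, and then $\pi$ and $S$ from Lemma 2.2. For every move $(u,v)\in M$,
$$p(u)+c(u,v)-p(v)\;\le\;\begin{cases}1&\text{if }v\in S,\\ 0&\text{if }v\notin S.\end{cases}$$
The first bound is (3.1) with $t=v$. For the second, (3.1) and $c\le kd$ give $p(u)+c(u,v)\le\pi(v)$, and $\pi(v)\le p(v)$ when $v\notin S$. Now sum over $M$. Each node is an origin as often as it is a destination, so the $p$-terms cancel and we get $\tau\le\widetilde w(S)$.

*The tours.* Set aside the moves of $M$ with $c(u,v)\ne k\,d(u,v)$. Each has the form $(v,v)$ and costs $1$, and there are none if $k=1$. Let $r(v)$ be their number at $v$. Replace every other move $(u,v)$ by a walk $W$ from $u$ to $v$ with $\beta(W)=d(u,v)$, so that the move costs $k\beta(W)$.

Exactly $w(v)-r(v)$ of these walks begin at $v$, and equally many end there. Their steps thus enter each node as often as they leave it, so the steps can be partitioned into a family $\mathcal K$ of tours. At least $w(v)-r(v)$ steps enter $v$, whence $m_{\mathcal K}(v)\ge w(v)-r(v)$ and
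$$\operatorname{val}(\mathcal K)\le k\sum_{K\in\mathcal K}\beta(K)+\sum_{v\in V}r(v)=\tau .\qquad\bullet$$

The main theorem of [7] is now a matter of discarding degenerate tours.

**THEOREM 3.3** (Erdős, Frank and Kun [7, Theorem 6.5]). *Let $D=(V,A)$ be a digraph with no isolated nodes, $\mathcal C$ its set of circuits, $k\ge2$ an integer, and $w:V\to\mathbf Z_+$. The maximum weight of a $k$-sink-stable set equals*
$$\min_{y:\mathcal C\to\mathbf Z_+}\Bigl\{k\sum_{C\in\mathcal C}y(C)\eta(C)+\sum_{v\in V}\Bigl(w(v)-\sum_{C:\,v\in V(C)}y(C)\Bigr)^+\Bigr\}. \tag{3.2}$$
*Moreover, the system $\{Qx\le k\eta,\ 0\le x\le 1\}$ is totally dual integral, where $Q$ is the circuit-node incidence matrix of $D$.*

**Proof.** Given $y$, traverse each circuit $C$ exactly $y(C)$ times in a direction with $\eta(C)$ backward steps. The value of this family of tours is the expression in (3.2), so $\max\le\min$ by Lemma 2.1.

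Conversely, take an optimal family $\mathcal K$ from Theorem 3.2. Deleting a degenerate tour lowers the first term of $\operatorname{val}(\mathcal K)$ by $k\ge2$ and raises the second by at most $2$. So we may assume that $\mathcal K$ has none. Let $y(C)$ count the members that go round $C$. Each of them has $\beta\ge\eta(C)$, so the expression in (3.2) is at most $\operatorname{val}(\mathcal K)$.

For total dual integrality, let the objective $w$ be any integer vector. Take $S$ and $y$ optimal for $w^+$, and delete from $S$ the nodes of negative weight. The indicator vector of $S$ is primal feasible by (2.1). The integer vectors $y$ and $(w^+-yQ)^+$ form a dual feasible solution with the same objective value. Hence both solutions are optimal. $\bullet$

For $k=1$ the degenerate tours are kept and read as edges. The last sentence of Theorem 3.2 then gives the following.

**THEOREM 3.4** ([7, Theorem 4.8]). *The maximum weight of a sink-stable set equals the least total value of a family of circuits and edges covering each node $v$ at least $w(v)$ times, where a circuit $C$ has value $\eta(C)$ and an edge has value $1$.* $\bullet$

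**Corollary 3.5** ([7, Theorems 3.1 and 3.3]). *Let $S\subseteq V$, and assume that $k\ge2$ or that $S$ is stable. Then $S$ is $k$-sink-stable if and only if $|S\cap V(C)|\le k\eta(C)$ for every circuit $C$.*

**Proof.** Under the assumption, the condition is equivalent to (2.1), so it is necessary. If it holds, let $w$ be the indicator function of $S$. By Lemma 2.1 every family has value at least $|S|$, so by Theorem 3.2 some $k$-sink-stable set contains $S$. $\bullet$

**Remark.** For $w\equiv1$, a plan is a permutation of $V$. The largest size of a $k$-sink-stable set is therefore the value of a single assignment problem, with the $|V|\times|V|$ cost matrix $c$.

## 4. Optimal $k$-union of $F$-stable sets

Let $H$ be a strongly connected digraph on $V$, with $|V|\ge2$. A set $F$ of edges is **flat** if every edge of $H$ lies on a di-circuit with exactly one edge in $F$. A set of nodes is **$F$-stable** if it is sink-stable in the digraph $D$ obtained from $H$ by reversing $F$. The theorems of Sebő and of Abeledo and Atkinson are derived in [7] from the next result, which needs only a better choice of walks.

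**THEOREM 4.1** ([7, Theorems 4.7 and 6.3]). *Let $F$ be flat and $k\ge1$. The maximum weight of a union of $k$ $F$-stable sets equals the minimum of*
$$k\sum_{K\in\mathcal K}|F\cap K|+\sum_{v\in V}\bigl(w(v)-m_{\mathcal K}(v)\bigr)^+$$
*over the families $\mathcal K$ of di-circuits of $H$. For $k=1$, one may require $m_{\mathcal K}\ge w$.*

**Proof.** A di-circuit $K$ of $H$ is a tour of $D$ with $\beta(K)=|F\cap K|$, so the expression is $\operatorname{val}(\mathcal K)$. It suffices to show that the walks in the proof of Theorem 3.2 can be chosen to follow the orientation of $H$. The tours made of their steps are then di-circuits of $H$.

A step that crosses an edge $e$ against its direction in $H$ contributes $1-|F\cap\{e\}|$ to $\beta$. Take a di-circuit $K$ of $H$ through $e$ with $|F\cap K|=1$. The directed path $K-e$ has the same beginning and end as the step, and it makes the same contribution. Replace every such step by the corresponding path. $\bullet$

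## 5. Link to earlier proofs

Theorems 3.3, 3.4 and 4.1 and Corollary 3.5 are due to Erdős, Frank and Kun. Lemma 2.1 and the removal of degenerate tours also come from [7], and the rerouting in Section 4 is the idea of their Lemma 3.4. Colouring by the residues of a potential goes back to Minty [13], and [7] uses it together with the dicuts of level sets. The formula for $\pi$ has the form of McShane's extension formula [12].

Lemma 3.1 is the classical optimality criterion for the transportation problem, going back to Egerváry [6] for assignments. Its proof is the standard shortest path argument, as in Gallai [9] and Rockafellar [14]. Transportation and flow problems were applied to partially ordered sets by Dantzig and Hoffman [5], Hoffman and Schwartz [11], and Frank [8]. The closest predecessors of our argument are the network flow proofs of Cameron and Edmonds [4], of Sebő [15] for cyclic orders, and of Bérczi-Kovács and Frank [2] for $k=1$.

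What appears to be new is the formula $\max=\tau$ with the cost $c$, and its derivation through Lemma 2.2. The usual flow proof builds a network with several copies of each node and encodes the bounds $0\le x\le1$ in it. It extracts a feasible optimal vector $x$ by duality, and then shows that $x$ splits into $k$ sets of the required kind. Here the bound $x\le1$ is the diagonal of $c$. The bound $x\ge0$ and the circuit inequalities never have to be enforced, because Lemma 2.2 accepts every function $p$. The node splitting, the capacities and the prior characterization of $k$-unions therefore disappear, and optimality follows from one inequality summed over the moves.
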